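\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\O{\mathcal O}
\def\s{\mathfrak s}
\def\ep{\epsilon}

\begin{document}

\title[Everywhere convergence of multiple ergodic averages]{Everywhere convergence of multiple ergodic averages in strictly ergodic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Shao and Ye proved that in an ergodic distal system the averages
$$\frac1N\sum_{n=0}^{N-1}f_1(T^nx)\cdots f_d(T^{dn}x)$$
converge almost everywhere. We remove the exceptional set: every ergodic distal system has a strictly ergodic model in which, for all $d$ and all continuous $f_1,\ldots,f_d$, these averages converge at every point to an explicit limit.

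For an arbitrary ergodic system, we show that each strictly ergodic model of the Pinsker factor extends to a strictly ergodic model of the system in which this factor is characteristic uniformly in $x$. Hence the first result holds whenever the Pinsker factor is distal, and every K-system has a strictly ergodic model in which all these averages converge uniformly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A {\em system} $(X,\X,\mu,T)$ is an invertible measure preserving transformation of a Lebesgue probability space. A {\em model} for it is an isomorphic system given by a homeomorphism of a compact metric space and an invariant Borel measure. A model is {\em strictly ergodic} if it is minimal and has only one invariant probability measure. We use the letter $T$ for all transformations, and all functions are real valued. For $\mathbf f=(f_1,\ldots,f_d)$ put
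\begin{equation}\label{avg}
A_N\mathbf f(x)=\frac1N\sum_{n=0}^{N-1}f_1(T^nx)f_2(T^{2n}x)\cdots f_d(T^{dn}x).
\end{equation}
Let $\tau_d=T\times\cdots\times T$ and $\sigma_d=T\times T^2\times\cdots\times T^d$. For a minimal homeomorphism of $X$, let $N_d(X)$ be the orbit closure of the diagonal of $X^d$ under $\langle\tau_d,\sigma_d\rangle$.

Huang, Shao and Ye \cite{HSY} proved that \eqref{avg} converges almost everywhere in ergodic distal systems. They also constructed, for each ergodic system and each $d$, a model with $N_d$ strictly ergodic, and conjectured that in a suitable model almost every diagonal point is generic for an ergodic $\sigma_d$-invariant measure. When $d=1$, the Jewett--Krieger theorem makes {\em every} point generic. Our aim is to do the same for all $d$.

We first describe the limit. Let $\pi:X\to Z$ be the factor generated by all the Host--Kra factors of an ergodic system, realized as a topological inverse limit of minimal nilsystems. For each $z\in Z$, the point $(z,\ldots,z)$ is generic under $\sigma_d$ for a measure $\nu_z^{(d)}$ with absolutely continuous marginals. So for every $z$ we may define a measure $\mu_z^{(d)}$ on $X^d$ by
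\begin{equation}\label{limit}
\int\bigotimes_{i=1}^df_i\,d\mu_z^{(d)}=\int\bigotimes_{i=1}^d\E(f_i|Z)\,d\nu_z^{(d)}.
\end{equation}

\medskip
\noindent{\bf Theorem A:} {\em Every ergodic distal system has a strictly ergodic model $(\hat X,T)$, with $\pi:\hat X\to Z$ continuous, such that for all $d\in\N$, all $f_1,\ldots,f_d\in C(\hat X)$ and every $x\in\hat X$,
$$\lim_{N\to\infty}A_N\mathbf f(x)=\int\bigotimes_{i=1}^df_i\,d\mu_{\pi(x)}^{(d)}.$$
The convergence is uniform on each fibre of $\pi$. In the same model, $(N_d(\hat X),\langle\tau_d,\sigma_d\rangle)$ is strictly ergodic for every $d$.}
\medskip

Approximating bounded functions by continuous ones recovers \cite[Theorem C]{HSY}. The measure $\mu^{(d)}_z$ is ergodic for almost every $z$, but not always for every $z$. Unique ergodicity and continuity of $\pi$, the two properties of a model used in \cite{HSY}, do not imply everywhere convergence. Remark \ref{morse} illustrates both points.

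The second result applies to every ergodic system.

\medskip
\noindent{\bf Theorem B:} {\em Let $(X,\X,\mu,T)$ be ergodic, and let $(Y,T)$ be any strictly ergodic model of its Pinsker factor. Then the system has a strictly ergodic model $(\hat X,T)$, with continuous factor map $p:\hat X\to Y$, which has the following property. Let $d\in\N$, let $x_k\in\hat X$ and $N_k\to\infty$ be arbitrary, and suppose that
$$\frac1{N_k}\sum_{n=0}^{N_k-1}\delta_{\sigma_d^n(x_k,\ldots,x_k)}\longrightarrow\lambda$$
in the weak$^*$ topology. If $\lambda_Y$ is the image of $\lambda$ in $Y^d$, then
\begin{equation}\label{relind}
\int\bigotimes_{i=1}^df_i\,d\lambda=\int\bigotimes_{i=1}^d\E(f_i|Y)\,d\lambda_Y\qquad(f_1,\ldots,f_d\in C(\hat X)).
\end{equation}}
\medskip

Together the two theorems give a result beyond the distal class.

\medskip
\noindent{\bf Theorem C:} {\em The conclusion of Theorem A holds for every ergodic system whose Pinsker factor is distal. In particular, every K-system has a strictly ergodic model in which
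$$\lim_{N\to\infty}\ \sup_{x\in\hat X}\Big|A_N\mathbf f(x)-\prod_{i=1}^d\int f_i\,d\mu\Big|=0$$
for all $d\in\N$ and all continuous $f_1,\ldots,f_d$.}
\medskip

Remark \ref{generic} adds a further class, which contains the generic transformation. We do not claim the conclusion of Theorem A for all ergodic systems. We also do not address almost everywhere convergence outside these classes.

\subsection{Backgrounds}

\subsubsection{Ergodic averages}
Host and Kra \cite{HK} proved that \eqref{avg} converges in $L^2$ and that $Z$ is characteristic. Almost everywhere convergence for $d=2$ is Bourgain's theorem \cite{B}, which was preceded by Lesigne's work on distal systems \cite{Les}. For general $d$, Derrien and Lesigne \cite{DL} reduced the question to the Pinsker factor. Combining this with \cite{HSY} gives almost everywhere convergence for the systems of Theorem C. Theorem B is a version of their reduction without an exceptional set.

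Donoso and Sun \cite{DS} extended the distal theorem to commuting transformations. Classes of weakly mixing systems were treated in \cite{A,GHSY}, and the recent preprint \cite{OAI} treats all mixing systems. For polynomial iterates of distinct degrees see \cite{KMPWW}. Each of these results allows a null set of bad points.

\subsubsection{Topological models}
Weiss \cite{W} proved the relative Jewett--Krieger theorem, on which the models of \cite{HSY} are based. The closest result on everywhere convergence that we know is due to Gutman and Lian \cite{GL}. Building on work of Robinson and of Host and Kra, they characterize the minimal systems in which averages of a single continuous function with nilsequence weights converge at every point. Their condition is strict ergodicity together with continuity of the relevant nilfactor. In positive entropy, Downarowicz and Serafin \cite{DSe} built strictly ergodic subshifts that are uniformly uncorrelated with the M\"obius function. Their construction does not prescribe the measurable isomorphism class.

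\subsection{Main ideas of the proofs}

For Theorem A we start from Weiss's model over $Z$. A smoothing argument, taken from \cite{Les} and \cite[Proposition 5.3]{HSY} and related to Furstenberg's theorem on skew products \cite{F}, confines divergence to the fibres over a countable union of closed null subsets of $Z$. Near these sets we replace orbits by independently chosen orbit segments lying over almost the same points of $Z$. The replacement is made at all scales, on sets of summable measure.

For Theorem B we split functions into martingale differences, following \cite{DL}. Long windows on which an average is wrong are then exponentially rare, and we overwrite them. The main difficulty is to keep the overwriting local enough for all stages to be performed together.

Overwriting bad blocks is familiar from proofs of the Jewett--Krieger theorem such as \cite{HR}. Here a replacement must work for all starting points and lengths at once, and we find it with the Lov\'asz local lemma. That lemma was used in a similar way to avoid forbidden words in \cite{RU}.

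\subsection{Organization of the paper}
Section 2 collects notation and quoted results. Theorem A is proved in Section 3, and Theorems B and C in Section 4. The appendix derives the form of the local lemma that we need.

\section{Preliminaries}

\subsection{Averages and models}
Intervals are intervals of integers, and $\rho$ denotes a metric on the compact space under discussion. For a bounded nonnegative sequence put
$$d^*(e_n)=\lim_{N\to\infty}\sup_u\frac1N\sum_{n=u}^{u+N-1}e_n.$$
For a set of integers, $d^*$ is applied to its indicator. For a bounded function on an ergodic system put
$$\|F\|_*=\lim_{N\to\infty}\Big\|\frac1N\sum_{n=0}^{N-1}|F|\circ T^n\Big\|_\infty .$$
Then $\|F\|_1\le\|F\|_*$, and $\|F\|_*=d^*(|F(T^nx)|)$ for almost every $x$.

If all $f_i,f_i'$ are bounded by $1$, telescoping gives
\begin{equation}\label{tel}
|A_N\mathbf f(x)-A_N\mathbf f'(x)|\le\frac1N\sum_{i=1}^d\sum_{n=0}^{dN-1}|f_i-f_i'|(T^nx).
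\end{equation}
If $\mu$ is the only $T$-invariant probability measure, then each $T^i$-invariant probability measure is at most $i\mu$. In particular, the marginals of $\mu_z^{(d)}$ are at most $d\mu$. So, for functions bounded by $1$,
\begin{equation}\label{tel2}
\Big|\int\bigotimes f_i\,d\mu_z^{(d)}-\int\bigotimes f'_i\,d\mu_z^{(d)}\Big|\le d\sum_{i=1}^d\|f_i-f_i'\|_1.
\end{equation}

In a uniquely ergodic system, a Borel set is a {\em Jordan set} if its boundary is null. A bounded Borel function $\psi$ is {\em Riemann integrable} if it is continuous almost everywhere. The Birkhoff averages of such a function converge uniformly, and $\|\psi\|_*=\|\psi\|_1$.

We construct models from algebras. Let $\A\subset L^\infty(\mu)$ be a separable closed unital subalgebra, invariant under $T^{\pm1}$ and dense in $L^2(\mu)$. Its Gelfand space $\hat X$ is a model with $C(\hat X)=\A$, and its measure has full support. Thus $\hat X$ is strictly ergodic as soon as it is uniquely ergodic. If $\A$ contains the continuous functions of a strictly ergodic factor, then the factor map is continuous on $\hat X$.

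\subsection{Nilfactors and Weiss's theorem}
Let $m$ be the unique invariant measure of $Z$.

\begin{thm}\label{nil}
Let the system be ergodic and let $d\in\N$.
\begin{enumerate}
\item \cite{HK} The $L^2$ limit of $A_N\mathbf f$ exists, and it is unchanged if each $f_i$ is replaced by $\E(f_i|Z)$.
\item \cite{Lei} For every $z\in Z$, the $\sigma_d$-orbit closure of $(z,\ldots,z)$ is uniquely ergodic. Its measure is $\nu_z^{(d)}$.
\item \cite{Zi}, \cite[Section 5]{BHK} For almost every $z$, $\nu_z^{(d)}$ is the only $\sigma_d$-invariant probability measure on $\{\mathbf w\in Z^d:(z,\mathbf w)\in N_{d+1}(Z)\}$.
\end{enumerate}
\end{thm}

Parts (2) and (3) are proved in the references for nilsystems, and they pass to inverse limits.

\begin{thm}[Weiss \cite{W}]\label{weiss}
Given a strictly ergodic model of a factor of an ergodic system, the system has a strictly ergodic model on which the map onto this factor is continuous.
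\end{thm}

\begin{thm}[\cite{HSY}, Theorem D and Corollary 4.4]\label{hsy}
Let the system be ergodic and let $d\in\N$.
\begin{enumerate}
\item For almost every $z$, the measure $\mu_z^{(d)}$ is ergodic under $\sigma_d$.
\item In a strictly ergodic model with $\pi$ continuous, $(N_d,\langle\tau_d,\sigma_d\rangle)$ is strictly ergodic.
\end{enumerate}
\end{thm}

In \cite{HSY}, part (1) is stated for a family of measures representing the $L^2$ limit of \eqref{avg}. By Theorem \ref{nil}, that family agrees almost everywhere with $\mu^{(d)}_{\pi(x)}$.

\subsection{A probabilistic lemma}
We use the inequalities of Hoeffding, Azuma and McDiarmid, and the following lemma.

\begin{lem}\label{lll}
Let a finite interval $J$ be divided into blocks of length at most $\ell$, which carry independent random variables. For each interval $I\subset J$, let $E_I$ be an event determined by the blocks meeting $I$, with $\P(E_I)\le\beta_{|I|}$. Suppose that for some $0<\kappa\le1/2$,
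\begin{equation}\label{lllcond}
\sum_{k\ge1}(k+2\ell)\beta_ke^{2\kappa k}\le\kappa .
\end{equation}
Then with positive probability no $E_I$ occurs.
\end{lem}

Note that \eqref{lllcond} does not involve the length of $J$.

\section{Proof of Theorem A}

In this section the system is ergodic and distal. By Theorem \ref{weiss} we assume that $X$ is strictly ergodic and that $\pi:X\to Z$ is continuous.

\subsection{The exceptional fibres}

\begin{lem}\label{lift}
If $\mu_z^{(d)}$ is ergodic, then it is the only $\sigma_d$-invariant probability measure on $X^d$ with image $\nu_z^{(d)}$ in $Z^d$.
\end{lem}

\begin{proof}
Let $\lambda$ be such a measure, and write $\lambda'=\mu_z^{(d)}$. The marginals of both are at most $d\mu$, so both have well defined images in the $d$-th power of any measurable factor. Since $X$ is distal, there is a countable transfinite tower $(X_\alpha)$ from $Z$ to $X$, made of isometric extensions and inverse limits. We show by induction that the images $\lambda_\alpha,\lambda'_\alpha$ in $X_\alpha^d$ agree. They agree on $Z^d$. Equality passes to limit ordinals by $L^1$ approximation in each coordinate.

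Suppose that $\lambda_\alpha=\lambda'_\alpha$. Write $X_{\alpha+1}$ as a skew product $X_\alpha\times G/H$, with $G$ a compact metrizable group. By \eqref{limit}, $\lambda'_{\alpha+1}$ is the product of $\lambda'_\alpha$ and Haar measure. The group $G^d$ acts on the fibres by left translations. Let $\psi$ be a continuous, conjugation invariant probability density on $G^d$. Since $\sigma_d$ also acts on the fibres by left translations, the measure $\psi*\lambda_{\alpha+1}$ is $\sigma_d$-invariant. Moreover,
$$\psi*\lambda_{\alpha+1}\le\|\psi\|_\infty(1*\lambda_{\alpha+1})=\|\psi\|_\infty\lambda'_{\alpha+1}.$$
By ergodicity, $\psi*\lambda_{\alpha+1}=\lambda'_{\alpha+1}$. Now let $\psi$ run through an approximate identity.
\end{proof}

Put $\Sigma_z^{(d)}=\{\mathbf x\in X^d:(z,\pi x_1,\ldots,\pi x_d)\in N_{d+1}(Z)\}$. This closed $\sigma_d$-invariant set carries $\mu_z^{(d)}$.

\begin{lem}\label{exc}
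There are closed null sets $K_1\subset K_2\subset\cdots\subset Z$ such that $(\Sigma_z^{(d)},\sigma_d)$ is uniquely ergodic for all $d$ and all $z\notin\bigcup_tK_t$.
\end{lem}

\begin{proof}
Fix a weak$^*$ metric on the probability measures on each $X^d$. Let $K_t$ be the set of $z$ such that, for some $d\le t$, the set $\Sigma_z^{(d)}$ carries two invariant measures at distance at least $1/t$. It is closed by compactness, because $N_{d+1}(Z)$ is closed. It is null by Theorem \ref{nil}(3), Theorem \ref{hsy}(1) and Lemma \ref{lift}.
\end{proof}

If $Z$ is finite, then every $K_t$ is empty and $X$ itself is the required model. So assume that $Z$ is infinite.

\subsection{Towers and scales}\label{scales}

Choose open Jordan balls $M_1\supset M_2\supset\cdots$ in $Z$ such that return times to $M_t$ are at least $t$. By minimality they are bounded by some $\ell_t$. The visits to $M_t$ divide each orbit of $Z$ into {\em $t$-blocks}, each beginning with a visit. Every $(t+1)$-block is a union of $t$-blocks.

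Divide $M_t$ into finitely many nonempty Jordan cells $C$, each with a constant return time $h_C$, so that the sets $T^nC$, $0\le n<h_C$, have diameter less than $1/t$. These sets form a partition $\mathcal P_t$ of $Z$. Let $\mu_C=\mu(\,\cdot\,|\pi^{-1}C)$ if $m(C)>0$. Otherwise let $\mu_C$ be any point mass in $\pi^{-1}C$. For $g\in C(X)$ define a Riemann integrable function on $Z$ by
$$P_tg=\int g\circ T^n\,d\mu_C\quad\text{on }T^nC.$$
This is a version of $\E(g|\mathcal P_t)$. As the mesh tends to zero, $P_tg\to\E(g|Z)$ in $L^1$.

Let $\mathcal C_t$ consist of the first $t$ terms of a dense sequence in the unit ball of $C(X)$, and let $\mathcal C=\bigcup_t\mathcal C_t$. We choose increasing integers $L_t$ and Jordan sets $W_t\subset Z$, in the order $L_1,L_2,W_1,L_3,W_2,\ldots$, with the following properties.

\begin{enumerate}
\item[(i)] $L_t\ge\Lambda_t$, where $\Lambda_t$ is a constant depending only on $t$ and $\ell_t$, specified in the proof of Lemma \ref{fill}.
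\item[(ii)] For each of the functions
$$|P_sg-P_{s'}g|\quad(s,s'\le t,\ g\in\mathcal C_t),\qquad 1_{W_r\cup\cdots\cup W_{t-2}}\quad(r\le t-2),$$
every Birkhoff average of length at least $L_t$ is within $1/t$ of the integral.
\item[(iii)] $W_t$ is a union of $t$-blocks, $m(W_t)<2^{-t-1}$, and there is an open set $V_t\supset K_t$ with $T^nV_t\subset W_t$ for $0\le n\le tL_{t+1}$.
\end{enumerate}

Condition (ii) is possible by unique ergodicity. For (iii), take an open Jordan neighbourhood $V_t$ of $K_t$ of sufficiently small measure, and let $W_t$ be the union of the $t$-blocks meeting $\bigcup_{0\le n\le tL_{t+1}}T^nV_t$.

\subsection{New orbit segments}

We now define maps $\theta_t:W_t\to X$. Given $\theta_1,\ldots,\theta_t$, and $r\le t$, $g\in C(X)$, let $g^+_{r,t}$ be the following function on $Z$:
$$g^+_{r,t}(z)=\begin{cases}g(\theta_s(z))&\text{if $s$ is the least index in $[r,t]$ with $z\in W_s$},\\ P_tg(z)&\text{if there is no such index.}\end{cases}$$
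Define $g^-_{r,t}$ by the same formula with $[r,t-1]$ in place of $[r,t]$, keeping $P_tg$ in the second line. We use the same notation for tuples.

\begin{lem}\label{fill}
There are maps $\theta_t:W_t\to X$, each with finitely many values and Jordan level sets, such that:
\begin{enumerate}
\item $\rho(\pi\theta_t(z),z)<1/t$, and $\theta_t(Tz)=T\theta_t(z)$ unless $Tz\in M_t$;
\item if $r,d\le t$, $\mathbf g\in\mathcal C_t^d$, $N\ge L_t$, and $T^nz\in W_t\cup W_{t+1}$ for $0\le n<dN$, then
$$|A_N\mathbf g^+_{r,t}(z)-A_N\mathbf g^-_{r,t}(z)|\le1/t.$$
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\theta_s$ is defined for $s<t$. Call a maximal orbit segment in $W_t\cup W_{t+1}$ a {\em run}. Runs are unions of $t$-blocks. Their lengths are bounded, because the complement of $W_t\cup W_{t+1}$ has nonempty interior. The {\em type} of a run records its length and, at each position, the atom of $\mathcal P_t$, membership in $W_1,\ldots,W_t$, and the values of the earlier maps $\theta_s$. There are finitely many types.

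Fix a type. For each of its $t$-blocks $B$ lying in $W_t$, and beginning in the cell $C$, choose a point $x_B$ with law $\mu_C$, independently for different blocks. Let $\theta_t$ take the values $x_B,Tx_B,\ldots$ along $B$. Then (1) holds.

Consider one inequality in (2), for a window of length $dN$ in the run. At each position the expectation of $g^+_{r,t}$ is $g^-_{r,t}$. For $n\ge\ell_t$, the $d$ positions used by the $n$-th term lie in different blocks. Hence the expectation of $A_N\mathbf g^+_{r,t}$ is within $2\ell_t/N$ of $A_N\mathbf g^-_{r,t}$. At most $dN$ blocks meet the window, and changing one $x_B$ changes at most $d\ell_t$ terms. By McDiarmid's inequality, if $N\ge4t\ell_t$, the inequality in (2) fails with probability at most
$$2\exp\big(-N/(8t^2d^3\ell_t^2)\big).$$

The number of choices of $(r,d,\mathbf g)$ depends only on $t$. So the event that some inequality with $N\ge\Lambda_t$ fails on a given window of length $k$ has probability at most $\beta_k=C_1e^{-ck}1_{k\ge\Lambda_t}$, where $C_1$ and $0<c\le1$ depend only on $t$ and $\ell_t$. Fix $\Lambda_t\ge4t\ell_t$ so large that \eqref{lllcond} holds with $\kappa=c/4$. This choice does not depend on the sets $W_s$ or on the earlier maps.

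Lemma \ref{lll} now gives points $x_B$ satisfying all the inequalities. Use the same points on all runs of this type. The type of a run and the position within it are determined by finitely many Jordan sets, so $\theta_t$ has Jordan level sets.
\end{proof}

\subsection{The model}

Define $\Theta_r:X\to X$ as follows. If $t$ is the least index $\ge r$ with $\pi x\in W_t$, put $\Theta_rx=\theta_t(\pi x)$. If there is no such index, put $\Theta_rx=x$. Then
\begin{equation}\label{theta}
\begin{gathered}
\mu(\Theta_rx\ne x)\le2^{-r},\qquad\rho(\pi\Theta_rx,\pi x)\le1/r,\\
\Theta_rTx=T\Theta_rx\quad\text{unless }T\pi x\in M_r.
\end{gathered}
\end{equation}
A {\em monomial} is a function
$$F(x)=\varphi(\pi x)\prod_{j=1}^kf_j(\Theta_{s_j}T^{h_j}x),$$
where $\varphi\in C(Z)$ and $f_j\in C(X)$ are bounded by $1$, $s_j\in\N$ and $h_j\in\Z$. Let $\A$ be the closed linear span of the monomials in $L^\infty(\mu)$. It is a separable invariant algebra, and it is dense in $L^2$ by \eqref{theta}. Let $\hat X$ be its Gelfand space.

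\begin{lem}\label{approx}
For each monomial $F$ and each $\ep>0$ there is $g\in\mathcal C$ such that $\|F-g\circ\Theta_r\|_*<\ep$ for all sufficiently large $r$.
\end{lem}

\begin{proof}
Take $s\ge\max s_j$. Define $\Gamma_j(z,x)=\theta_t(z)$ if $t$ is the least index in $[s_j,s)$ with $z\in W_t$, and $\Gamma_j(z,x)=x$ if there is none. Put
$$G(z,x)=\varphi(z)\prod_jf_j\big(\Gamma_j(T^{h_j}z,T^{h_j}x)\big).$$
Then $|G|\le1$, and $G$ is a finite sum of products $\psi(z)f(x)$ with $\psi$ Riemann integrable and $f$ continuous. By \eqref{theta}, $F(x)=G(\pi x,\Theta_sx)$ unless $T^h\pi x\in M_s$ for some $|h|\le h_0=\max|h_j|$. For $r>s$, the maps $\Theta_s$ and $\Theta_r$ differ only over the Jordan set $W_s\cup\cdots\cup W_{r-1}$. Therefore
$$\|F-G(\pi,\Theta_r)\|_*\le2(2h_0+1)/s+2^{1-s}.$$
Fix $s$ making this less than $\ep/4$. Replace each $\psi$ by a continuous function close to it in $L^1$. This gives a continuous $G'$ with $\|(G-G')(\pi,\Theta_r)\|_*<\ep/4$ for all $r$. Put $g'(x)=G'(\pi x,x)$. By \eqref{theta}, $G'(\pi,\Theta_r)-g'\circ\Theta_r\to0$ uniformly. Finally, truncate $g'$ to $[-1,1]$ and approximate it uniformly by an element of $\mathcal C$.
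\end{proof}

\noindent{\bf The proof of Theorem A:}
For a tuple $\mathbf F$ of Borel functions bounded by $1$, and $z\in Z$, put
$$\Delta(\mathbf F,z)=\limsup_{N\to\infty}\ \inf_{U\ni z}\Big\|\Big(A_N\mathbf F-\int\bigotimes F_i\,d\mu_z^{(d)}\Big)1_{\pi^{-1}U}\Big\|_\infty,$$
where $U$ runs over open sets. We claim that
\begin{equation}\label{claim}
\lim_{r\to\infty}\Delta(\mathbf g\circ\Theta_r,z)=0\qquad(\mathbf g\in\mathcal C^d,\ z\in Z).
\end{equation}
By \eqref{tel2} and \eqref{theta}, in proving this we may replace the integral by $\int\bigotimes g_i\,d\mu_z^{(d)}$.

\smallskip
{\em Case 1: $z\notin\bigcup_tK_t$.} Let $r_k,N_k\to\infty$ and $\pi x_k\to z$, and consider the measures
$$\frac1{N_k}\sum_{n<N_k}\delta_{(\Theta_{r_k}T^nx_k,\ldots,\Theta_{r_k}T^{dn}x_k)}.$$
Visits to $M_{r_k}$ are at least $r_k$ apart, so by \eqref{theta} every limit of these measures is $\sigma_d$-invariant. Since $(\pi x_k,T^n\pi x_k,\ldots,T^{dn}\pi x_k)\in N_{d+1}(Z)$, every limit is also carried by $\Sigma_z^{(d)}$. By Lemma \ref{exc} it equals $\mu_z^{(d)}$. As the sequences were arbitrary, \eqref{claim} follows.

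\smallskip
{\em Case 2: $z\in K_t$ for all large $t$.} Fix $r$, and put
$$\delta_r=\max_i\sup_{s\ge r}\|P_sg_i-\E(g_i|Z)\|_1,$$
so that $\delta_r\to0$. Let $t$ be large, let $L_{t+1}\le N\le L_{t+2}$, and let $z'=\pi x\in V_{t+1}$. By (iii), $T^nz'\in W_{t+1}$ for $0\le n<dN$. Hence
$$A_N(\mathbf g\circ\Theta_r)(x)=A_N\mathbf g^+_{r,t+1}(z').$$
We compare the averages at $z'$ of the five tuples
$$\mathbf g^+_{r,t+1},\qquad\mathbf g^-_{r,t+1},\qquad\mathbf g^+_{r,t},\qquad\mathbf g^-_{r,t},\qquad P_r\mathbf g.$$
The first and third steps cost at most $1/t$ each, by Lemma \ref{fill}(2) at stages $t+1$ and $t$. For the other two, note that
$$|g^-_{r,t+1}-g^+_{r,t}|\le|P_{t+1}g-P_tg|,\qquad
|g^-_{r,t}-P_rg|\le2\cdot1_{W_r\cup\cdots\cup W_{t-1}}+|P_tg-P_rg|.$$
Now \eqref{tel} and condition (ii) at stage $t+1$ give
$$|A_N(\mathbf g\circ\Theta_r)(x)-A_N(P_r\mathbf g)(z')|\le C_d\,(1/t+2^{-r}+\delta_r).$$

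Choose $\varphi_i\in C(Z)$, bounded by $1$, with $\|P_rg_i-\varphi_i\|_*<1/r$. For fixed $N$, the function $A_N\boldsymbol\varphi$ is continuous, and $A_N\boldsymbol\varphi(z)\to\int\bigotimes\varphi_i\,d\nu_z^{(d)}$ as $N\to\infty$. This integral is within $d^2(1/r+\delta_r)$ of $\int\bigotimes g_i\,d\mu_z^{(d)}$. Since $V_{t+1}$ is a neighbourhood of $z$, we obtain $\Delta(\mathbf g\circ\Theta_r,z)\le C'_d(1/r+\delta_r)$. This proves \eqref{claim}.

\smallskip
By \eqref{tel} and \eqref{tel2},
$$|\Delta(\mathbf F,z)-\Delta(\mathbf F',z)|\le2d\sum_i\|F_i-F_i'\|_*.$$
Thus Lemma \ref{approx} and \eqref{claim} give $\Delta(\mathbf F,z)=0$ for all tuples of monomials and all $z$. On $\hat X$ the functions $A_N\mathbf F$ and the map $\pi$ are continuous, and the measure has full support. So $A_N\mathbf F$ converges to the stated limit, uniformly on the fibre over $z$. Multilinearity and uniform approximation extend this to all tuples in $C(\hat X)$.

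For $d=1$ we have shown that every point of $\hat X$ is generic for $\mu$. Hence $\hat X$ is uniquely ergodic, and therefore strictly ergodic. The assertion about $N_d(\hat X)$ follows from Theorem \ref{hsy}(2). \qed

\begin{rem}\label{morse}
The Thue--Morse system is measurably distal, and its factor $Z$ is the dyadic odometer. Let $\omega\in\{\pm1\}^\Z$ be a point of the subshift whose right half is the Thue--Morse sequence, so that $\omega_{2n}=\omega_n$ for $n\ge0$. Form $\omega'$ by multiplying $\omega$ by a sign $s_k$ on each interval $[2^k,2^{k+1})$, where $s_ks_{k+1}=(-1)^k$. The sign changes have Banach density zero. So the orbit closure of $(0,\omega')$ in $Z\times\{\pm1\}^\Z$ is a uniquely ergodic model with $\pi$ continuous. Nevertheless the averages of $\omega'_n\omega'_{2n}$ diverge. By Lemma \ref{lift}, the measure $\mu_0^{(2)}$ is not ergodic.
\end{rem}

\section{Proof of Theorem B and Theorem C}

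After discarding a null set, we assume that $T$ is a Borel automorphism of a standard Borel space $X$, and that $p:X\to Y$ is Borel and equivariant. Write $\mu_Y=p_*\mu$. We work with sequences $\xi\in X^\Z$, and write $\O(x)=(T^nx)_{n\in\Z}$. A sequence has a {\em cut} at $n$ if $\xi_{n+1}\ne T\xi_n$.

\subsection{A martingale estimate}

By the Rokhlin--Sinai theorem \cite{RS}, there are $\sigma$-algebras $\B_k=T^{-k}\B_0$, increasing in $k\in\Z$, whose join is $\X$ and whose intersection is the Pinsker algebra. An {\em increment of level $k$} is a Borel function $g$ with $|g|\le1$ which is $\B_k$-measurable modulo $\mu$ and satisfies $\E(g|\B_{k-1})=0$.

A {\em test} is a tuple $\mathbf g=(g_1,\ldots,g_d)$ in which at least one entry is an increment, and each remaining entry is either an increment or a function $\varphi\circ p$ with $\varphi\in C(Y)$, $|\varphi|\le1$. If $\mathbf g$ is a test and $h\ge1$, then
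$$\mathbf g^{(h)}=(g_i\cdot g_i\circ T^{ih})_{i\le d}$$
is again a test. Given $\xi\in X^\Z$ and $u\in\Z$, put
$$a_n=a_n(\mathbf g,\xi,u)=\prod_{i=1}^dg_i(\xi_{u+in}).$$

\begin{lem}\label{azuma}
For each test $\mathbf g$ and $\gamma>0$ there are $C,c>0$ with the following property. Let a finite interval $J$ be divided into blocks $B$, and let $W\subset J$. Let $x_B$ be independent random points, whose laws have Pinsker measurable densities with respect to $\mu$. Put $\xi_n=T^{n-\min B}x_B$ for $n\in B\cap W$, and let all other entries of $\xi$ be deterministic. Given $u$ and $N$, let $S$ be the set of $n\in[0,N)$ such that $u+in\in W$ for some $i$ for which $g_i$ is an increment. Then
$$\P\Big(\Big|\sum_{n\in S}a_n\Big|>\gamma N\Big)\le Ce^{-cN}.$$
\end{lem}

\begin{proof}
Order the pairs $(B,k)$ lexicographically. Let $\mathcal G_{B,k}$ be generated by all the points $p(x_{B'})$, by the points $x_{B'}$ with $B'$ to the left of $B$, and by the events $\{x_B\in E\}$ with $E\in\B_k$. A Pinsker measurable density does not change conditional expectations on $\B_k$. So if $g_i$ is an increment of level $k_i$ and $v\in B\cap W$, then $g_i(\xi_v)$ is a martingale difference at time $(B,v-\min B+k_i)$.

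Discard the $n\le2\max|k_i|$. Split the rest of $S$ according to the largest $i$ such that $g_i$ is an increment and $u+in\in W$. In the part with index $i$, every other factor of $a_n$ is measurable strictly before the time of $g_i(\xi_{u+in})$, and that time increases strictly with $n$. Thus each part is a sum of martingale differences bounded by $1$. Apply Azuma's inequality to each of the at most $d$ parts.
\end{proof}

Taking one block with law $\mu$ shows that the estimate applies to $\xi=\O(x)$, with $S=[0,N)$.

\subsection{Repairing a sequence}

A {\em requirement} is a triple $\s=(\T,\mathcal E,\ep)$, where $\T$ is a finite set of tests, $\mathcal E$ is a finite set of Borel functions $X\to[0,1]$, and $0<\ep<1$. For $y\in Y$ and $L,R\in\N$, let $\K_y(\s,L,R)$ be the set of sequences $\xi$ with the following properties.

\begin{enumerate}
\item[(K1)] $\rho(p\xi_n,T^ny)\le\ep$ for all $n$.
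\item[(K2)] If $N\ge L$, then $|\sum_{n<N}a_n(\mathbf g,\xi,u)|\le\ep N$ for all $\mathbf g\in\T$ and $u\in\Z$, and each interval of length $N$ contains at most $\ep N$ cuts.
\item[(K3)] Each interval of length $R$ contains at most $\ep R/L$ cuts, and the mean of $e(\xi_n)$ on it is at most $2\int e\,d\mu+\ep$ for all $e\in\mathcal E$.
\end{enumerate}

Let $\K(\s,L,R)$ be the union of these sets over $y$. It is shift invariant, and it shrinks when we enlarge $\T$ or $\mathcal E$ or decrease $\ep$. A shift commuting map $\Phi$ is {\em local} on a set of sequences if, for some radius $r$, we have $(\Phi\xi)_0=(\Phi\xi')_0$ whenever two members $\xi,\xi'$ of the set agree on $[-r,r]$.

\begin{prop}\label{repair}
For each requirement $\s$ there are $L,R\in\N$ and a shift commuting Borel map $\Phi:X^\Z\to X^\Z$ such that the following hold, where $\phi(x)=(\Phi\O(x))_0$.
\begin{enumerate}
\item[(a)] $\Phi\O(x)\in\K_{px}(\s,L,R)$ for almost every $x$, and $\mu(\phi(x)\ne x)<\ep$.
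\item[(b)] For each $\delta>0$ there is a requirement $\s'$ with the following property for all $L',R'$. The map $\Phi$ sends $\K_y(\s',L',R')$ into $\K_y(\s,L,R)$ for every $y$, it is local on $\K(\s',L',R')$, and every $\xi\in\K(\s',L',R')$ satisfies
$$d^*\{n:(\Phi\xi)_n\ne\phi(\xi_n)\}\le\delta.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\ge1$ bound the lengths of the tests in $\T$. Put
$$\gamma=\ep/(4D^2),\qquad H=\lceil4/\gamma^2\rceil,\qquad\ell=\lceil5/\ep\rceil L.$$
We first choose $L$ large, then a fine partition of unity on $Y$, then a small $\eta>0$, and finally $R$ large.

\medskip
{\em Step 1: Defects and clusters.} The following intervals are the {\em defects} of $\xi$:
\begin{enumerate}
\item[(D1)] $[u,u+dN)$, where $N\ge L$ and some $\mathbf g\in\T$ of length $d$ satisfies
$$\sum_{n=0}^{N-H}\Big|\frac1H\sum_{h=0}^{H-1}a_{n+h}\Big|>\gamma N;$$
\item[(D2)] an interval of length $N\ge L$ with more than $\gamma N$ cuts;
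\item[(D3)] an interval of length $R$ which has more than $R/\ell$ cuts, or on which the mean of $e(\xi_n)$ exceeds $\int e\,d\mu+\gamma$ for some $e\in\mathcal E$.
\end{enumerate}
Let $W=W(\xi)$ be the set of integers within distance $\ell$ of a defect. Each component of $W$ has length greater than $2\ell$. A finite interval is {\em dense} if $W$ has density greater than $\gamma$ in it. The components of the union of all dense intervals are the {\em clusters}. They cover $W$.

Any finite family of intervals has a subfamily with the same union and multiplicity at most two. Hence:
\begin{equation}\label{cover}
\text{$W$ has density at least $\gamma/2$ in any finite union of dense intervals.}
\end{equation}

We also need a criterion that excludes (D1). Expanding the square gives
$$\sum_{n=0}^{N-H}\Big|\frac1H\sum_{h<H}a_{n+h}\Big|^2\le\frac NH+2H+\max_{1\le h<H}\Big|\sum_{n<N}a_na_{n+h}\Big|.$$
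Also $a_na_{n+h}=a_n(\mathbf g^{(h)},\xi,u)$, except for at most $dH$ values of $n$ per cut. By the Cauchy--Schwarz inequality, there is $\gamma'\in(0,\gamma)$, depending only on $\gamma$ and $D$, with the following property.
\begin{enumerate}
\item[($\dagger$)] The inequality in (D1) fails if $N\ge1/\gamma'$, the interval $[u,u+2dN)$ has at most $2d\gamma'N$ cuts, and $|\sum_{n<N}a_n(\mathbf g^{(h)},\xi,u)|\le\gamma'N$ for $1\le h<H$.
\end{enumerate}

\medskip
{\em Step 2: The definition of $\Phi$.} Let $(\chi_j)$ be a finite continuous partition of unity on $Y$, made of nonzero functions with supports of small diameter. For $y\in Y$ define a probability measure on $X$ by
$$\mu^y=\sum_j\chi_j(y)\,\frac{\chi_j\circ p}{\int\chi_j\,d\mu_Y}\,\mu .$$
Let $J$ be a finite cluster. Divide it from the left into blocks $B$ of length $\ell$, the last possibly shorter. Choose independent points $x_B$ with laws $\mu^{p(\xi_{\min B})}$. Put $\xi'_n=T^{n-\min B}x_B$ for $n\in B\cap W$, and $\xi'_n=\xi_n$ elsewhere. Write $a_n'=a_n(\mathbf g,\xi',u)$. Call the choice {\em admissible} if:
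\begin{enumerate}
\item[(F1)] for each $B$, the points $px_B$ and $p\xi_{\min B}$ lie in the support of a common $\chi_j$;
\item[(F2)] $|\sum_{n\in S}a'_n|\le\gamma N$ whenever $\mathbf g\in\T$ has length $d$, $N\ge L$ and $[u,u+dN)\subset J$, with $S$ as in Lemma \ref{azuma};
\item[(F3)] $\sum_{n\in I\cap W}e(\xi'_n)\le(\int e\,d\mu+3\gamma)R$ for all $e\in\mathcal E$ and all intervals $I\subset J$ of length $R$.
\end{enumerate}
The laws and the conditions depend only on the data $(\xi|_J,W\cap J)$, up to translation. Where admissible choices have positive probability, select one as a Borel function of these data. This is possible by the uniformization theorem for Borel sets with sections of positive measure \cite[Corollary 18.7]{Ke}. Let $\Phi$ make the selected replacement in each such cluster, and leave all other entries unchanged.

\medskip
{\em Step 3: Admissible choices exist.} Suppose that $\rho(p\xi_n,T^ny)\le\eta$ for all $n$. We show that each finite cluster has admissible choices with positive probability. Condition (F1) holds almost surely. By Lemma \ref{azuma}, (F2) fails on a given interval of length $k$ with probability at most $Ce^{-ck}1_{k\ge L}$, where $C,c$ depend only on $\T$ and $\gamma$.

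For (F3), consider the continuous function
$$m_e(y)=\int\sum_{n<\ell}e\circ T^n\,d\mu^y .$$
As the partition becomes finer, $m_e$ tends in $L^1(\mu_Y)$ to $\sum_{n<\ell}\E(e|Y)\circ T^n$. If $\nu$ is a $T^\ell$-invariant probability measure on $Y$, then $\sum_{n<\ell}T^n_*\nu=\ell\mu_Y$. So, for a fine enough partition,
$$\int m_e\,d\nu<\ell\Big(\int e\,d\mu+\gamma\Big)\quad\text{for every such }\nu.$$
By compactness, all sufficiently long $T^\ell$-averages of $m_e$ obey the same bound. Hence, for small $\eta$ and large $R$, the sum in (F3) has expectation at most $(\int e\,d\mu+2\gamma)R$. By Hoeffding's inequality, (F3) fails on a given interval with probability at most $|\mathcal E|e^{-2\gamma^2R/\ell}$.

Apply Lemma \ref{lll} with $\kappa=\gamma^2/(2\ell)$. The contribution of (F2) to \eqref{lllcond} is exponentially small in $L$, whereas $\kappa$ is a constant multiple of $1/L$. So it is at most $\kappa/2$ for large $L$. The contribution of (F3) is at most $\kappa/2$ for large $R$.

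\medskip
{\em Step 4: The output.} Suppose in addition that all clusters of $\xi$ are finite. We show that $\xi'=\Phi\xi$ lies in $\K_y(\s,L,R)$.

By (F1) and continuity of $T$ on $Y$, the distances $\rho(p\xi'_n,T^ny)$ are uniformly as small as we wish, provided that the partition is fine and $\eta$ is small. This gives (K1). We may also assume that each entry $\varphi\circ p$ of a test changes by at most $\gamma/D$ when $\xi_n$ is replaced by $\xi'_n$.

New cuts occur only at ends of components of $W$ and at block ends inside $W$. An interval $I$ therefore contains at most $3|I|/\ell+8$ of them. If $I$ is a defect, no other cuts remain in it. Otherwise (D2) and (D3) bound the number of old cuts. The bounds on cuts in (K2) and (K3) follow for large $L$ and $R$.

Let $I$ have length $R$. The entries outside $W$ contribute at most $(\int e\,d\mu+\gamma)R$ to $\sum_{n\in I}e(\xi'_n)$, since there are none if $I$ is a defect. If $I$ is dense, the entries in $W$ are controlled by (F3). If not, they contribute at most $\gamma R$. This proves (K3).

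Finally, let $\mathbf g\in\T$ and $I=[u,u+dN)$ with $N\ge L$. If $I$ is not a defect, then for any union $S'\subset[0,N)$ of $k$ intervals,
\begin{equation}\label{robust}
\Big|\sum_{n\in S'}a_n\Big|\le\gamma N+2Hk.
\end{equation}
If $I$ is not dense, then it is not a defect, and at most $D^2\gamma N$ terms are changed. Thus $|\sum_{n<N}a_n'|\le(1+2D^2)\gamma N+2H\le\ep N$.

If $I$ is dense, it lies in a cluster, and (F2) controls the sum over $S$. The set $S'=[0,N)\setminus S$ is empty if $I$ is a defect. In any case it is a union of at most $1+D(DN/\ell+2)$ intervals, and $|a'_n-a_n|\le\gamma$ on it. By \eqref{robust}, $|\sum_{n<N}a'_n|\le4\gamma N$ for large $L$. This proves (K2).

\medskip
{\em Step 5: Proof of (a).} The sequence $\O(x)$ has no cuts. By ($\dagger$) and Lemma \ref{azuma}, the probability that $0$ is within distance $\ell$ of a defect of type (D1) is at most $\sum_{N\ge L}C'(DN+2\ell)e^{-c'N}$. This tends to zero as $L\to\infty$. By the ergodic theorem, the corresponding probability for (D3) tends to zero as $R\to\infty$. So the indicator $w$ of $\{x:0\in W(\O(x))\}$ can be assumed to satisfy
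$$\int w\,d\mu<\gamma^2/10.$$
By \eqref{cover} and stationarity, $0$ lies in a cluster with probability at most $\gamma/5$. By ergodicity all clusters are then almost surely finite, and Step 4 gives (a).

\medskip
{\em Step 6: Proof of (b).} We build $\s'=(\T',\mathcal E',\ep')$. Let $\T'$ contain $\mathbf g^{(h)}$ for all $\mathbf g\in\T$ and $1\le h<H$, let $w\in\mathcal E'$, and let $\ep'\le\min(\gamma',\eta)$. Take $\xi\in\K(\s',L',R')$.

By (K2) and ($\dagger$), each defect of $\xi$ has length at most $\max(DL',D/\gamma',R)$. So there is $C_0$, independent of $\s',L',R'$, such that
\begin{equation}\label{seen}
n\in W(\xi)\ \Longrightarrow\ w(\xi_n)=1\text{ or $n$ is within distance $C_0L'$ of a cut.}
\end{equation}
If $\ep'$ is small, (K3) now shows that $W(\xi)$ has density less than $\gamma/2$ in all intervals above a certain length. This length is uniform over $\K(\s',L',R')$. By \eqref{cover}, the clusters have uniformly bounded length, so Step 4 applies. Since defects and clusters both have bounded length, $\Phi$ is local on this class.

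It remains to prove the density bound. For integers $r_0,r,r_1$, let
\begin{itemize}
\item $Q_0$ be the set of $x$ for which $W(\O(x))$ has density greater than $\gamma/4$ in $[0,r_0)$;
\item $Q$ be the set of $x$ for which $0$ lies in a cluster of $\O(x)$ of length at least $r$;
\item $Q_1$ be the set of $x$ for which $0$ is within distance $\ell$ of a defect of $\O(x)$ longer than $r_1$.
\end{itemize}
By Step 5 and the ergodic theorem, the measure of each set tends to zero as its parameter grows. Fix $r_0$ with $\mu(Q_0)<\gamma\delta/100$, and then $r\ge8r_0/\gamma$ with $\mu(Q)<\delta/10$. We shall put the indicators of all three sets in $\mathcal E'$.

Let $S_0$ be the set of $n$ which are within distance $C_0L'+r_1+\ell$ of a cut, or satisfy $\xi_n\in Q_1$. For $n\notin S_0$ we have $n\in W(\xi)$ if and only if $w(\xi_n)=1$. Let $S_1$ be the $r$-neighbourhood of $S_0$. By (K3), we can make $d^*(S_1)$ arbitrarily small, independently of $L'$ and $R'$, by taking $r_1$ large and then $\ep'$ small. If $n\notin S_1$, then on $[n-r,n+r]$ both $\xi$ and $W(\xi)$ agree with the translates by $n$ of $\O(\xi_n)$ and $W(\O(\xi_n))$.

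Consider a cluster of $\xi$ of length at least $r$. By \eqref{cover}, for a proportion at least $\gamma/8$ of its points $n$, the set $W(\xi)$ has density greater than $\gamma/4$ in $[n,n+r_0)$. Each such point satisfies $n\in S_1$ or $\xi_n\in Q_0$. Clusters are disjoint and of bounded length, so the union $S_2$ of these long clusters satisfies
$$d^*(S_2)\le\frac8\gamma\big(d^*(S_1)+2\mu(Q_0)+\ep'\big).$$

Suppose that $n\notin S_1\cup S_2$ and $\xi_n\notin Q$. Then the cluster of $n$ in $\xi$ and the cluster of $0$ in $\O(\xi_n)$ are either both absent, or they are translates with the same data. Hence $(\Phi\xi)_n=\phi(\xi_n)$. The remaining $n$ have upper Banach density at most $d^*(S_1)+d^*(S_2)+2\mu(Q)+\ep'$. This is less than $\delta$ for suitable $r_1$ and $\ep'$.
\end{proof}

\subsection{Proof of Theorem B}

We choose requirements $\s_t=(\T_t,\mathcal E_t,\ep_t)$ inductively, with $\ep_t\le2^{-t}$ and $\s_1$ otherwise arbitrary. Let $\Phi_t$, $\phi_t$ and the output class $\K^t=\bigcup_y\K^t_y$ be given by Proposition \ref{repair} for $\s_t$. For $s\le t$ put
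$$\phi_{s,t}(x)=(\Phi_s\cdots\Phi_t\O(x))_0.$$

Fix a countable $L^2$-dense family of Borel functions in the unit ball of $L^\infty(\mu)$, and a countable dense family in the unit ball of $C(Y)$ containing $1$. Enumerate all formal monomials
\begin{equation}\label{mono}
F(x)=\varphi(px)\prod_{j=1}^kf_j(\Theta_{s_j}T^{h_j}x),
\end{equation}
with $f_j$ and $\varphi$ from these families. The maps $\Theta_s$ will be defined below. For $t\ge\max s_j$, let $F_t$ be the function obtained by substituting $\phi_{s_j,t}$ for $\Theta_{s_j}$.

Suppose that $\s_1,\ldots,\s_t$ have been chosen, and that for $s<t$ the map $\Phi_s$ is local on $\K^{s+1}$ and sends $\K_y^{s+1}$ into $\K_y^s$. We impose two conditions on $\s_{t+1}$.

\medskip
{\em First condition.} The compositions $\Phi_s\cdots\Phi_{t-1}$, $s\le t$, are local on $\K^t$ with a common radius $r_t$. Take $\s_{t+1}$ at least as strong as the requirement $\s'$ of Proposition \ref{repair}(b), for $\Phi_t$ and a small $\delta$. Also include in $\mathcal E_{t+1}$ the indicator of a Borel null set outside which $\Phi_t\O(x)\in\K^t$.

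Let $\xi\in\K^{t+1}$. If $[n-r_t,n+r_t]$ contains no cut and no position $v$ with $(\Phi_t\xi)_v\ne\phi_t(\xi_v)$, then on this interval $\Phi_t\xi$ agrees with the translate of $\Phi_t\O(\xi_n)$. So, for small $\delta$ and $\ep_{t+1}$,
\begin{equation}\label{cont}
d^*\{n:(\Phi_s\cdots\Phi_t\xi)_n\ne\phi_{s,t}(\xi_n)\}\le2^{-t}\qquad(s\le t,\ \xi\in\K^{t+1}).
\end{equation}

\medskip
{\em Second condition.} Consider those of the first $t$ monomials for which $F_t$ is defined. By the martingale theorems, each has a decomposition
\begin{equation}\label{dec}
F_t=\varphi_{F,t}\circ p+2\sum_{|k|\le k_0}g_k+e.
\end{equation}
Here $g_k=\frac12(\E(F_t|\B_k)-\E(F_t|\B_{k-1}))$ is an increment, $\varphi_{F,t}\in C(Y)$ is bounded by $1$, and
$$\|\varphi_{F,t}-\E(F_t|Y)\|_1<1/t,\qquad\|e\|_1<1/t,\qquad|e|\le4.$$
Put each $|e|/4$ in $\mathcal E_{t+1}$. Put in $\T_{t+1}$ all tests of length at most $t$ formed from these functions $\varphi_{F,t}\circ p$ and $g_k$. Take $\ep_{t+1}\le1/(t(4k_0+3)^t)$, where $k_0$ is common to all the decompositions. Take it also so small that each $\varphi_{F,t}$ varies by less than $1/t$ between points at distance at most $\ep_{t+1}$.

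\medskip
This completes the induction. Apply \eqref{cont} to the stationary sequence $\Phi_{t+1}\O(x)$. Together with Proposition \ref{repair}(a), it gives
$$\mu(\phi_{s,t+1}\ne\phi_{s,t})\le2^{-t}+\ep_{t+1}.$$
So for almost every $x$ the sequence $(\phi_{s,t}(x))_t$ is eventually constant. Call its final value $\Theta_sx$. Then $\mu(\Theta_sx\ne x)\to0$ as $s\to\infty$.

Put $\xi^s(x)=(\Theta_sT^nx)_{n\in\Z}$. Each inequality in (K1)--(K3) involves finitely many entries, and $\Phi_s$ is local on $\K^{s+1}$. Hence, almost surely,
$$\xi^s(x)\in\K^s_{px},\qquad\xi^s(x)=\Phi_s\xi^{s+1}(x).$$

Let $\A$ be the closed linear span of the functions \eqref{mono}. It is a separable invariant algebra, it contains $C(Y)\circ p$, and it is dense in $L^2(\mu)$. Let $\hat X$ be its Gelfand space.

For each monomial we have $F_t\to F$ in $L^1$, so $\varphi_{F,t}\to\E(F|Y)$ in $L^1$. By \eqref{cont}, (K1) and the bound on cuts, all applied to $\xi^{t+1}(x)$,
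$$\|F-F_t\circ\Theta_{t+1}\|_*\longrightarrow0.$$

Now let $\mathbf F$ be a $d$-tuple of monomials, and let $\mathbf F_t$ and $\boldsymbol\varphi_t$ be the corresponding tuples. For large $t$, substitute \eqref{dec} into $A_N(\mathbf F_t\circ\Theta_{t+1})$. As $N\to\infty$, the following estimates hold uniformly in $x$ outside a null set:
\begin{itemize}
\item the terms containing an error $e$ contribute $O_d(1/t)$, by (K3);
\item the other terms containing an increment contribute at most $1/t$, by (K2);
\item the one remaining term is within $d/t$ of $A_N\boldsymbol\varphi_t(px)$, by (K1).
\end{itemize}
With \eqref{tel}, we conclude that
\begin{equation}\label{unif}
\lim_{t\to\infty}\limsup_{N\to\infty}\big\|A_N\mathbf F-(A_N\boldsymbol\varphi_t)\circ p\big\|_\infty=0.
\end{equation}

The norm in \eqref{unif} is the supremum over $\hat X$. So, for $\lambda$ as in the theorem,
$$\int\bigotimes F_i\,d\lambda=\lim_{t\to\infty}\int\bigotimes\varphi_{F_i,t}\,d\lambda_Y=\int\bigotimes\E(F_i|Y)\,d\lambda_Y.$$
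The last equality holds because the marginals of $\lambda_Y$ are at most $d\mu_Y$. Multilinearity and uniform approximation give \eqref{relind}.

Finally, take $d=1$ and a generic point of any ergodic measure on $\hat X$. Then \eqref{relind} shows that this measure is $\mu$. Thus $\hat X$ is strictly ergodic. \qed

\subsection{Proof of Theorem C}

The factor $Z$ has zero entropy, so it is also the factor generated by the Host--Kra factors of the Pinsker factor. Let $Y$ be the model of the Pinsker factor given by Theorem A, and let $\hat X\to Y$ be given by Theorem B. Then $\pi:\hat X\to Z$ is continuous.

Let $x_k\in\pi^{-1}(z)$ and $N_k\to\infty$, and let $\lambda$ be a limit of the associated empirical measures. By Theorem A, $\lambda_Y$ is the measure \eqref{limit} for the system $Y$. By \eqref{relind}, $\lambda=\mu_z^{(d)}$. This proves convergence, uniformly on $\pi^{-1}(z)$. Theorem \ref{hsy}(2) gives the assertion about $N_d(\hat X)$.

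For a K-system, $Z$ is a single point and $\mu_z^{(d)}=\mu\times\cdots\times\mu$. \qed

\begin{rem}\label{generic}
Say that a weakly mixing system $(X_0,\mu_0,T)$ has {\em disjoint powers} if, for every $d$, the only joining of $T,T^2,\ldots,T^d$ is the product. The generic transformation has this property, by the spectral results of \cite{dJL}. Theorems A and C remain true with ``distal'' replaced by ``a distal extension of a system with disjoint powers''.

Indeed, distality was used only in Lemma \ref{lift}. In the present case, the image of $\lambda$ in $X_0^d$ is $\mu_0^d$. This is weakly mixing, and so it is disjoint from the ergodic distal measure $\nu_z^{(d)}$. Thus $\lambda$ and $\mu_z^{(d)}$ agree on $(X_0\times Z)^d$, and the induction can start from $X_0\times Z$.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lll}}

The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} concerns a finite family of events $E_I$, each independent of the collection of all events that are not its neighbours. It says that with positive probability none of them occurs, provided that there are $x_I\in[0,1)$ with
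$$\P(E_I)\le x_I\prod_{I'\text{ a neighbour of }I}(1-x_{I'}).$$

Call two distinct intervals neighbours if they meet a common block, and put $x_I=\beta_{|I|}e^{2\kappa|I|}$. By \eqref{lllcond}, $x_I\le1/2$. The interval $I$ has at most $|I|+k+2\ell-1\le|I|(k+2\ell)$ neighbours of length $k$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$,
$$\prod_{I'}(1-x_{I'})\ge\exp\Big(-2|I|\sum_k(k+2\ell)\beta_ke^{2\kappa k}\Big)\ge e^{-2\kappa|I|}.$$
Hence $x_I\prod_{I'}(1-x_{I'})\ge\beta_{|I|}\ge\P(E_I)$, as required. \qed

\end{document}
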